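\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\STab}{Std}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bs}{\mathsf{s}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\up}[2]{{#1}{\uparrow^{#2}}}
\newcommand{\upa}[2]{\t^{#1|#2}}
\setlist[enumerate,1]{left=0pt,itemsep=4pt,label={\normalfont(\arabic*)}}

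\begin{document}

\title[Denominators of Young's seminormal basis vectors]
{Two exchange relations and the denominators\\ of Young's seminormal basis vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang, Lim and Tan on the denominators of
Young's seminormal basis vectors of dual Specht modules. Two exchange relations
determine the vector obtained by adding $m$ nodes to the first row of $(k,\ell^s)$,
for all $k,\ell,s,m$. The theorem follows from the resulting closed formula and a
product rule.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\nu$ be a partition. The dual Specht module $S^{\QQ}_\nu$ has a standard basis
$\{e_\t\}$, which spans a lattice $S^{\ZZ}_\nu$, and Young's seminormal basis $\{f_\t\}$;
in both cases $\t$ runs over the standard $\nu$-tableaux. The \emph{denominator} $\dd_\t$
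is the least positive integer with $\dd_\t f_\t\in S^{\ZZ}_\nu$. Fang, Lim and Tan showed
in \cite{FLT1} that some of these integers decide whether the canonical map
$\Delta(\lambda+\mu)\to\Delta(\lambda)\otimes\Delta(\mu)$ of Weyl modules splits over
$\ZZ_{(p)}$. This led them in \cite{FLT2} to the tableaux $\up{\t^\lambda}{\nu}$, in which
first $[\lambda]$ and then $[\nu]\setminus[\lambda]$ is filled in along successive rows.
We write $\dd(\lambda,\nu)$ for the denominator attached to this tableau.

When $[\nu]\setminus[\lambda]$ is a single node, the seminormal vector was computed by
Ryom-Hansen \cite{RH}, for Hecke algebras, and in \cite[Theorem 3.5]{FLT2}. Raicu
\cite{Raicu} has a related formula for products of Young symmetrizers. For general
tableaux, Armon and Halverson \cite{AH} express the entries of the inverse transition
matrix as sums over weighted paths. For $\lambda=(k,\ell^s)$ with $m$ nodes added to the
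first row, \cite{FLT2} gives closed formulae when $s=1$ or $\ell=1$, and four reduction
rules for the remaining cases.

Our purpose is to give a simpler proof of the main theorem of \cite{FLT2}, which is the
following. Here $[a,b]=\{i\in\ZZ\mid a\le i\le b\}$, the residue of a node is
$\res(i,j)=j-i$, and $\lambda+(m)$ is $\lambda$ with its first part increased by $m$.

\begin{thm}[{\cite[Theorem 1.1]{FLT2}}]\label{thm:main}
Let $\lambda=(\lambda_1,\dotsc,\lambda_r)$, where $\lambda_r>0$, and
$\nu=(\nu_1,\dotsc,\nu_t)$ be partitions with $[\lambda]\subseteq[\nu]$.
\begin{enumerate}
\item Suppose that $[\nu]\setminus[\lambda]$ is a single node $A$, and let
$B_1,\dotsc,B_s$ be the removable nodes of $\nu$ below $A$. Then
$\dd(\lambda,\nu)=\prod_{i=1}^s(\res A-\res B_i)$.

\item Suppose that $r=2$, and put $a=\lambda_1-\lambda_2+1$. Then
\[
\dd(\lambda,\nu)=\frac{\lcm[a,\,a+\min(\lambda_2,\nu_1-\lambda_1)]}{a}.
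\]

\item Suppose that $r\ge2$ and $\lambda_2=\dotsb=\lambda_r=\nu_2=\dotsb=\nu_r$. Then
$\dd(\lambda,\nu)=\dd((k,\ell^s),(k+\ell,\ell^s))$, where
\begin{gather*}
k=\max(\lambda_1-\lambda_2+r-1,\ \min(\lambda_1,\nu_1-\lambda_2)),\\
\ell=\min(\lambda_2,\nu_1-\lambda_1),\qquad s=\min(r-1,\ell).
\end{gather*}

\item We have $\dd(\lambda,\nu)=\dd(\lambda,(\nu_1,\dotsc,\nu_{r-1},\lambda_r))$. If
$\lambda_1=\nu_1$ and $r\ge2$, then also
$\dd(\lambda,\nu)=\dd((\lambda_2,\dotsc,\lambda_r),(\nu_2,\dotsc,\nu_t))$.

\item If $m\in[1,\nu_1-\lambda_1]$, then $\dd(\lambda,\nu)$ divides
$\dd(\lambda,\lambda+(m))\,\dd(\lambda+(m),\nu)$.

\item Let $m\ge1$ and $i\in[2,r-1]$, and put
$\lambda^{(i)}=(\lambda_1+i-1,\lambda_{i+1},\dotsc,\lambda_r)$ and
$\lambda^{\le i}=(\lambda_1,\dotsc,\lambda_i)$. Then $\dd(\lambda,\lambda+(m))$ divides
\[
\dd(\lambda^{(i)},\lambda^{(i)}+(m))\,\dd(\lambda^{\le i},\lambda^{\le i}+(m)).
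\]
\end{enumerate}
\end{thm}

The proof contains one computation. For $\lambda=(k,\ell^s)$ we look at the coefficients
of the seminormal vector on column tabloids. The vector is killed by an antisymmetrizer
because $\nu$ has only $s+1$ rows, and by a symmetrizer because $\lambda$ has only $k$
columns. The two resulting relations determine the coefficients at once, and give a
product formula for all $k,\ell,s,m$ (Theorem \ref{thm:formula}); no such formula was
obtained in \cite{FLT2}. Parts (2) and (3) are read off from it. Parts (4)--(6) are
instances of one product rule. That rule also shows that (6) is an equality when
$m\le\lambda_i-\lambda_{i+1}$, and this gives (1). No tableau is ever straightened, and
the separate inductions and the four reductions in \cite[Sections 3 and 4]{FLT2} are not
needed. We quote only the standard basis theorem and Young's seminormal form with its
unitriangularity.

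The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and proves the
product rule. Section \ref{sec:hook} treats $\lambda=(k,\ell^s)$, and Section
\ref{sec:reduction} the reductions. In Section \ref{sec:one} we deal with a single added
node and complete the proof of Theorem \ref{thm:main}.

\begin{rem}\hfill
\begin{enumerate}
\item Our references to \cite{FLT2} are to its arXiv version. There, part (3) is printed
with $r$ in place of $r-1$ in both $k$ and $s$. This is a slip: for $\lambda=(1,1)$ and
$\nu=(2,1)$ it would give $\dd((1,1),(2,1))=\dd((2,1),(3,1))$, whereas these numbers are
$2$ and $3$ by part (1). The form above agrees with \cite[Corollary 4.16]{FLT2}, from
which part (3) is deduced in that paper.

\item Several ideas are borrowed. The colouring of entries comes from \cite{FLT2}. The
product rule and its use for parts (4)--(6) condense the arguments of
\cite[Proposition 2.11, Corollary 2.12 and Section 5]{FLT2}. Reducing the one-node case to
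fat hooks is the strategy of \cite{RH}. The two exchange relations are the simplest
Garnir relations, and finding coefficients from linear conditions of this sort is familiar
from work on Carter--Payne homomorphisms, such as \cite{EM}. What we add is the
computation in Section \ref{sec:hook} and the case of equality in part (6).
\end{enumerate}
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations and tableaux}
Let $\sym X$ be the symmetric group on $X\subseteq\ZZ$, with composition from right to
left. Put $\sym n=\sym{[1,n]}$ and $\bs_i=(i,i+1)$. For $z\in\ZZ$, let $x\mapsto x^{+z}$
be the isomorphism $\QQ\sym X\to\QQ\sym{X+z}$ induced by adding $z$ to every letter.

Let $\lambda\vdash n$. A $\lambda$-tableau is a bijective filling of the Young diagram
$[\lambda]$ by $[1,n]$, and $\sym n$ acts on its entries. The row and column stabilizers
of $\t$ are $R_\t$ and $C_\t$, and $\res_\t(j)$ is the residue of the node containing $j$.
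Let $\STab(\lambda)$ be the set of standard $\lambda$-tableaux. For
$\s,\t\in\STab(\lambda)$, we write $\s\unrhd\t$ if, for all $i$ and $j$, the first $i$ rows
of $\s$ contain at least as many elements of $[1,j]$ as those of $\t$. The largest
element is $\t^\lambda$, which is filled in along successive rows. Define $d(\t)\in\sym n$
by $\t=d(\t)\t^\lambda$.

If $[\lambda]\subseteq[\nu]$, then $\up{\t}{\nu}$ is obtained from $\t$ by writing
$n+1,n+2,\dotsc$ along the successive rows of $[\nu]\setminus[\lambda]$. We abbreviate
$\up{\t^\lambda}{\lambda+(m)}$ to $\upa{\lambda}{m}$. When considering
$(\lambda+(m))$-tableaux, where $\lambda$ has $r$ rows, we give the entries in row $i$ of
$\t^\lambda$ the \emph{colour} $i$, and the $m$ entries exceeding $n$ the colour $r+1$.

\subsection{Dual Specht modules}
The signed permutation module $\tilde M^\lambda$ is the $\QQ$-space spanned by symbols
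$[\uu]$, one for each $\lambda$-tableau, subject to $[\gamma\uu]=\sgn(\gamma)[\uu]$ for
$\gamma\in C_\uu$. Put $e_\s=\sum_{\rho\in R_\s}[\rho\s]$. This depends only on the row
equivalence class of $\s$, and $\sigma e_\s=e_{\sigma\s}$. The $e_\s$ span $S^{\ZZ}_\lambda$
over $\ZZ$ and $S^{\QQ}_\lambda$ over $\QQ$, and those with $\s$ standard form a basis of
each \cite[\S7.4]{Fulton}.

For $g\in\tilde M^\lambda$, let $g(\uu)$ be the coefficient of $[\uu]$ in $g$. Thus
$g(\gamma\uu)=\sgn(\gamma)g(\uu)$ for $\gamma\in C_\uu$, and
$(\sigma g)(\uu)=g(\sigma^{-1}\uu)$ for $\sigma\in\sym n$. By definition,
\begin{equation}\label{E:coefficient}
e_\s(\uu)=\sum_{\gamma}\sgn(\gamma),
\end{equation}
summed over the $\gamma\in C_\uu$ such that $\gamma\uu$ is row equivalent to $\s$. In
particular, for $g\in S^{\QQ}_\lambda$, interchanging two columns of $\uu$ of equal length
does not change $g(\uu)$.

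\subsection{Young's seminormal basis}
We use two classical properties of the basis $\{f_\t\mid\t\in\STab(\lambda)\}$ of
$S^{\QQ}_\lambda$. See \cite{Murphy} and \cite[Chapter 3]{Mathas}, or
\cite[Theorem 2.3(4) and Proposition 2.5(4)]{FLT1} for the present conventions. First,
\begin{equation}\label{E:triangular}
f_\t=\sum_{\s\in\STab(\lambda)}q_{\t,\s}\,e_\s,\qquad
\text{where $q_{\t,\t}=1$, and $q_{\t,\s}=0$ unless $\s\unrhd\t$.}
\end{equation}
In particular $f_{\t^\lambda}=e_{\t^\lambda}$. Second, put
$\delta=\res_\t(i+1)-\res_\t(i)$. Then $\bs_i\t$ is standard precisely when
$\delta\ne\pm1$, and
\begin{equation}\label{E:seminormal}
\bs_if_\t=\delta^{-1}f_\t+
\begin{cases}
0&\text{if }\delta=\pm1,\\
f_{\bs_i\t}&\text{if }\delta\le-2,\\
(1-\delta^{-2})f_{\bs_i\t}&\text{if }\delta\ge2.
\end{cases}
\end{equation}

Let $\t$ and $\vv$ be standard tableaux, possibly of different sizes. Let $I$ be an
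interval of entries of $\t$ such that $I+z$ consists of entries of $\vv$. We say that
$\t$ \emph{matches $\vv$ along $(I,z)$} if $\res_\vv(j+z)-\res_\t(j)$ is the same for all
$j\in I$.

\begin{lem}\label{lem:match}
Suppose that $\t$ matches $\vv$ along $(I,z)$, and let $\Gamma$ be the set of
$\sigma\in\sym I$ for which $\sigma\t$ and $\sigma^{+z}\vv$ are both standard. For each
$x\in\QQ\sym I$ there are $c_\sigma\in\QQ$ such that
\[
xf_\t=\sum_{\sigma\in\Gamma}c_\sigma f_{\sigma\t}\qquad\text{and}\qquad
x^{+z}f_\vv=\sum_{\sigma\in\Gamma}c_\sigma f_{\sigma^{+z}\vv}.
\]
\end{lem}

\begin{proof}
For $\sigma\in\Gamma$, the tableau $\sigma\t$ matches $\sigma^{+z}\vv$ along $(I,z)$. So
if $i,i+1\in I$, the same $\delta$ occurs in \eqref{E:seminormal} for
$\bs_if_{\sigma\t}$ and for $\bs_{i+z}f_{\sigma^{+z}\vv}$. The span of the pairs
$(f_{\sigma\t},f_{\sigma^{+z}\vv})$ is therefore stable under each $(\bs_i,\bs_{i+z})$, and
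hence under $(x,x^{+z})$. It contains $(f_\t,f_\vv)$.
\end{proof}

\begin{lem}[Product rule]\label{lem:product}
Let $\t\in\STab(\mu)$ and $\vv\in\STab(\nu)$. Suppose that $\t^\mu$ matches $\vv$ along
$(I,z)$, that $d(\t)\in\sym I$, and that $\uu=d(\t)^{+z}\vv$ is standard. Then
$d(\s)\in\sym I$ whenever $q_{\t,\s}\ne0$, and
\[
f_\uu=\sum_{\s,\rr}q_{\t,\s}\,q_{\vv,\rr}\;e_{d(\s)^{+z}\rr},
\]
summed over the pairs with $q_{\t,\s}q_{\vv,\rr}\ne0$. Consequently
$\dd_\uu\mid\dd_\t\dd_\vv$, with equality if the tableaux $d(\s)^{+z}\rr$ in the sum are
standard and pairwise distinct.
\end{lem}

\begin{proof}
If $j<\min I$ or $j\ge\max I$, then $[1,j]$ occupies the same set of nodes in $\t$ as in
$\t^\mu$, and so also in any $\s$ with $\t^\mu\unrhd\s\unrhd\t$. Such an $\s$ thus has
$d(\s)\in\sym I$. By \eqref{E:triangular}, $x=\sum_\s q_{\t,\s}d(\s)$ lies in $\QQ\sym I$
and $xf_{\t^\mu}=f_\t$. Lemma \ref{lem:match} gives $x^{+z}f_\vv=f_\uu$, which is the
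stated formula. It shows that $\dd_\t\dd_\vv f_\uu\in S^{\ZZ}_\nu$.

The greatest common divisor of the integers $\dd_\t q_{\t,\s}$ divides
$\dd_\t q_{\t,\t}=\dd_\t$, so it is $1$ by the minimality of $\dd_\t$. The same holds for
$\vv$, so the products $\dd_\t q_{\t,\s}\cdot\dd_\vv q_{\vv,\rr}$ have greatest common
divisor $1$. Under the last hypothesis they are the nonzero coordinates of
$\dd_\t\dd_\vv f_\uu$ in the standard basis, and so $\dd_\uu=\dd_\t\dd_\vv$.
\end{proof}

\section{The seminormal vector $f_{\upa{(k,\ell^s)}{m}}$}\label{sec:hook}

In this section $k,\ell,s,m$ are positive integers with $k\ge\ell$. We put
$\lambda=(k,\ell^s)\vdash n$, $\nu=\lambda+(m)$, $f=f_{\upa{\lambda}{m}}$, and
\[
r=s+1,\qquad p=\min(\ell,m),\qquad a=k-\ell+1,\qquad h=k-\ell+r.
\]
The diagram $[\nu]$ has $\ell$ \emph{long} columns, of length $r$. Its other columns have
length $1$ and are called \emph{short}. Write $(h)_j=h(h+1)\dotsm(h+j-1)$, let
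$\epsilon_1,\dotsc,\epsilon_r$ be the unit vectors of $\ZZ^r$, and let
\[
\BW=\{w\in\ZZ_{\ge0}^r\mid |w|:=w_1+\dotsb+w_r\le p\},\qquad
\BW_0=\{w\in\BW\mid w_1=0\}.
\]

For $w\in\BW_0$, let $E_w$ be the sum of the $e_\s$ over all row standard $\nu$-tableaux
$\s$ such that, for each $i\in[2,r]$, row $i$ has $w_2+\dotsb+w_i$ entries of colour $i+1$
and all its other entries have colour $i$. Such tableaux exist; their first row contains
all $k$ entries of colour $1$ and $w_i$ entries of colour $i$ for $i\in[2,r]$. Since
$w_2+\dotsb+w_i$ is weakly increasing in $i$, the colours increase strictly down each
column, so these tableaux are standard. Different $w$ give disjoint sets of tableaux, and
$E_0=e_{\upa{\lambda}{m}}$.

\begin{thm}\label{thm:formula}
With $\eta_w=\prod_{i=2}^r(-1)^{(r-i)w_i}$, we have
\[
f_{\upa{(k,\ell^s)}{m}}=\sum_{w\in\BW_0}\eta_w\,\frac{w_2!\dotsm w_r!}{(h)_{|w|}}\,E_w .
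\]
\end{thm}

Call $g\in S^{\QQ}_\nu$ \emph{invariant} if it is fixed by all colour-preserving
permutations. Each $E_w$ is invariant, as these permutations permute its terms. So is
$f$, by \eqref{E:seminormal}, since consecutive entries of equal colour are adjacent in a
row of $\upa{\lambda}{m}$. The two exchange relations are as follows.

\begin{lem}\label{lem:exchange}
Let $\uu$ be a $\nu$-tableau.
\begin{enumerate}
\item If $g\in S^{\QQ}_\nu$, if $X$ is the set of entries of a long column of $\uu$, and if
$y$ lies in a short column, then $g(\uu)=\sum_{x\in X}g((x,y)\uu)$.
\item If $y\in[k+1,n]$, then $f(\uu)+\sum_{x=1}^kf((x,y)\uu)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In any $\nu$-tableau $\s$, two of the $r+1$ elements of $X\cup\{y\}$ share a row. So
the signed sum of the elements of $\sym{X\cup\{y\}}$ kills every $e_\s$, and hence $g$.
Take the coefficient of $[\uu]$, using $1$ and the $(x,y)$ as representatives for the left
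cosets of $\sym X$, and divide by $r!$.

(2) In any $\lambda$-tableau, two of the $k+1$ elements of $Y=[1,k]\cup\{y\}$ share a
column. So the sum of the elements of $\sym Y$ kills $\tilde M^\lambda$, and in particular
$f_{\t^\lambda}$. As $\t^\lambda$ matches $\upa{\lambda}{m}$ along $([1,n],0)$, it kills
$f$ by Lemma \ref{lem:match}. Since $\sym k$ fixes $f$, this says that
$k!\,(1+\sum_{x=1}^k(x,y))f=0$.
\end{proof}

We say that a $\nu$-tableau has \emph{type} $w\in\BW$ if each long column has colours
$1,\dotsc,r$ from top to bottom, except that at most one of them is replaced by $r+1$, and
colour $i$ is replaced in exactly $w_i$ columns. Every $w\in\BW$ occurs. The short columns
of a tableau of type $w$ contain
\begin{equation}\label{E:short}
\begin{gathered}
a-1+w_1\text{ entries of colour }1,\qquad m-|w|\text{ entries of colour }r+1,\\
w_i\text{ entries of colour }i\text{ for each }i\in[2,r].
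\end{gathered}
\end{equation}
Let $g$ be invariant. Then $g(\uu)$ depends only on the colours of the entries of $\uu$,
and is zero if a column repeats a colour. Any other tableau acquires a type after
reordering the entries within its columns. The type determines the colours up to
permuting columns of equal length, so $g$ takes a single value $g(w)$ on the tableaux of
type $w$, and these values determine $g$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $w\in\BW$ with $|w|<p$. A tableau of type $w$ has a long column without colour $r+1$,
and an entry $y$ of colour $r+1$ in a short column. Lemma \ref{lem:exchange}(1) gives, for
every invariant $g$,
\begin{equation}\label{E:first}
g(w)=\sum_{i=1}^rg(w+\epsilon_i).
\end{equation}
By induction on $w_1$, an invariant vector is thus determined by its values on $\BW_0$.

Next let $i\in[2,r]$, and let $\uu$ have type $w+\epsilon_i$. Apply Lemma
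\ref{lem:exchange}(2) with $y$ an entry of colour $i$ in a short column, which exists by
\eqref{E:short}. The $a-1+w_1$ entries $x$ of colour $1$ in short columns each contribute
$f(w+\epsilon_i)$. An $x$ in a long column containing colour $i$ contributes $0$. Each of
the $1+w_i$ long columns lacking colour $i$ contains one $x$, which contributes
$-f(w+\epsilon_1)$: after the exchange this column has colour $i$ in row $1$ and colour
$r+1$ in row $i$, and transposing these two entries gives type $w+\epsilon_1$. Hence
\begin{equation}\label{E:second}
(a+w_1)\,f(w+\epsilon_i)=(1+w_i)\,f(w+\epsilon_1).
\end{equation}
So the $r$ terms on the right of \eqref{E:first}, for $g=f$, are proportional to
$a+w_1,\,1+w_2,\dotsc,1+w_r$. These numbers add up to $h+|w|$. Therefore
\begin{equation}\label{E:urn}
f(w+\epsilon_1)=\frac{a+w_1}{h+|w|}\,f(w),\qquad
f(w+\epsilon_i)=\frac{1+w_i}{h+|w|}\,f(w)\quad(i\ge2),
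\end{equation}
and $f(w)=f(0)\,w_2!\dotsm w_r!/(h)_{|w|}$ for all $w\in\BW_0$.

Finally, we evaluate $E_w$ on a tableau $\uu$ of type $w'\in\BW_0$, using
\eqref{E:coefficient}. Suppose that $\gamma\in C_\uu$ and that $\gamma\uu$ is row equivalent
to a tableau occurring in $E_w$. Each long column of $\gamma\uu$ has distinct colours,
including $1$. Colour $1$ must be at the top, and row $i\ge2$ has colour $i$ or $i+1$, so
the colours increase downwards. Thus there is just one candidate for $\gamma$. It moves
colour $r+1$ to the bottom of each long column containing it, and has sign $\eta_{w'}$.
For this $\gamma$, row $i\ge2$ of $\gamma\uu$ has $w'_2+\dotsb+w'_i$ entries of colour
$i+1$, and the rest have colour $i$. So $E_w(w')$ is $\eta_w$ if $w'=w$, and $0$ otherwise.

The invariant vectors $f$ and $\sum_{w\in\BW_0}\eta_wf(w)E_w$ therefore agree on $\BW_0$,
and so are equal. Comparing coefficients of $E_0=e_{\upa{\lambda}{m}}$ gives $f(0)=1$ by
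\eqref{E:triangular}.
\end{proof}

\begin{cor}\label{cor:hook}
The integer $\dd(\lambda,\lambda+(m))$ is the least common denominator of the numbers
$w_2!\dotsm w_r!/(h)_{|w|}$, for $w\in\BW_0$. Moreover:
\begin{enumerate}
\item it depends only on $h$, $p$ and $\min(s,p)$;
\item it equals $(h)_p$ if $p\le s$, and in particular it equals $h$ if $m=1$;
\item it equals $\lcm[a,a+p]/a$ if $s=1$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem \ref{thm:formula}. Part (1) holds because
at most $p$ of $w_2,\dotsc,w_r$ are nonzero. For (2), all the denominators divide $(h)_p$,
and a $w$ with $p$ coordinates equal to $1$ gives $1/(h)_p$.

For (3), we have $r=2$ and $h=a+1$. By \eqref{E:first}, the numbers $f(0,j)$ with
$j\in[0,p]$ generate the additive group generated by all the $f(w)$, and so do the
numbers $f(j,0)$. The two families thus have the same least common denominator. By
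\eqref{E:urn}, $f(j,0)=a/(a+j)$. An integer $c$ clears all these denominators precisely
when $\lcm[a,a+p]$ divides $ca$.
\end{proof}

\begin{eg}
Let $\lambda=(k,2^2)$ and $m=2$, so that $h=k+1$ and $p=s=2$. The coefficients in Theorem
\ref{thm:formula} are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
(w_2,w_3)&(0,0)&(1,0)&(0,1)&(2,0)&(1,1)&(0,2)\\ \hline
\text{coefficient}&1&-\frac1h&\frac1h&\frac2{h(h+1)}&-\frac1{h(h+1)}&\frac2{h(h+1)}
\end{array}
\]
The coefficient at $(1,1)$ and the denominator $(k+1)(k+2)$ agree with
\cite[Example 5.5]{FLT2}.
\end{eg}

\section{Reduction to smaller partitions}\label{sec:reduction}

We return to arbitrary $\lambda$ and $\nu$, with the notation of Theorem \ref{thm:main}.

\begin{thm}\label{thm:reduction}
Parts \textup{(4)}, \textup{(5)} and \textup{(6)} of Theorem \ref{thm:main} hold. If
$m\le\lambda_i-\lambda_{i+1}$, then the divisibility in part \textup{(6)} is an equality.
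\end{thm}

\begin{proof}
We apply Lemma \ref{lem:product} three times.

\emph{Adding nodes in two stages.}
Let $\mu$ be either $\lambda+(m)$, as in (5), or $(\nu_1,\dotsc,\nu_{r-1},\lambda_r)$. Take
$\t=\up{\t^\lambda}{\mu}$, $\vv=\up{\t^\mu}{\nu}$, $I=[1,|\mu|]$ and $z=0$. In both cases
$\uu=\up{\t}{\nu}=\up{\t^\lambda}{\nu}$, and the first choice gives (5). For the second
choice $\vv=\t^\nu$, so
\begin{equation}\label{E:extend}
f_{\up{\t^\lambda}{\nu}}=\sum_{\s\in\STab(\mu)}q_{\t,\s}\,e_{\up{\s}{\nu}}.
\end{equation}
The tableaux $\up{\s}{\nu}$ are standard and distinct, which gives the first equality
in~(4).

\emph{Removing the first row.}
Suppose that $\lambda_1=\nu_1$ and $r\ge2$. Take $\mu=(\nu_2,\dotsc,\nu_t)$,
$\t=\up{\t^{(\lambda_2,\dotsc,\lambda_r)}}{\mu}$, $\vv=\t^\nu$, $I=[1,|\mu|]$ and
$z=\lambda_1$. The difference of residues is always $-1$. The tableau $d(\s)^{+z}\t^\nu$
consists of the row $1,\dotsc,z$ placed above a copy of $\s$ with $z$ added to every entry.
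These tableaux are standard and distinct, and $\uu=\up{\t^\lambda}{\nu}$. This gives the
second equality in (4).

\emph{Cutting below row $i$.}
Let $\nu=\lambda+(m)$, $N=|\lambda^{\le i}|$ and $k=\lambda_1+i-1$. Take
\[
\mu=\lambda^{(i)}+(m),\quad \t=\upa{\lambda^{(i)}}{m},\quad
\vv=\up{\t^{\lambda^{\le i}}}{\nu},\quad I=[k+1,|\mu|],\quad z=N-k.
\]
The entries $I$ of $\t^\mu$ fill the last $m$ nodes of row $1$ and then the rows from $2$
onwards. The entries $I+z$ of $\vv$ fill the last $m$ nodes of row $1$ and then the rows
from $i+1$ onwards. Passing from the former to the latter moves each node $i-1$ steps left
or $i-1$ steps down, so the difference of residues is always $1-i$. Also $d(\t)\in\sym I$
and $\uu=\upa{\lambda}{m}$. Put $\t'=\upa{\lambda^{\le i}}{m}$. By \eqref{E:extend}, applied
to $\lambda^{\le i}$, we have $f_\vv=\sum_\rr q_{\t',\rr}e_{\up{\rr}{\nu}}$ and
$\dd_\vv=\dd_{\t'}$. So the product rule gives (6), together with
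\begin{equation}\label{E:glue}
f_{\upa{\lambda}{m}}=\sum_{\rr,\s}q_{\t',\rr}\,q_{\t,\s}\;e_{\rr*\s},\qquad
\rr*\s=d(\s)^{+z}(\up{\rr}{\nu}).
\end{equation}

To obtain $\rr*\s$, add $z$ to the entries of $\s$, use the last $m$ entries of its first
row to replace the $m$ largest entries of $\rr$ in increasing order, and append its other
rows below $\rr$. All the entries coming from $\s$ exceed $N$, because $d(\s)\in\sym I$.
The relative order of the entries of $\rr$ is thus preserved, so the first $i$ rows of
$\rr*\s$ form a standard array, as do the remaining rows. If
$m\le\lambda_i-\lambda_{i+1}$, then the first $\lambda_{i+1}$ entries of row $i$ are at most
$N$, and so $\rr*\s$ is standard. We can recover $\s$ from the last $r-i$ rows of $\rr*\s$,
and then $\rr$. Hence the criterion for equality in Lemma \ref{lem:product} applies.
\end{proof}

\section{The seminormal vector $f_{\upa{\lambda}{1}}$}\label{sec:one}

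A \emph{block} of $\lambda=(\lambda_1,\dotsc,\lambda_r)$ is a maximal interval
$J\subseteq[2,r]$ on which $\lambda_j$ is constant. For $j=\max J$, put
\[
h_J=\lambda_1-\lambda_j+j=\res(1,\lambda_1+1)-\res(j,\lambda_j).
\]
These nodes $(j,\lambda_j)$ are the removable nodes of $\lambda+(1)$ below the first row.

\begin{thm}\label{thm:one}
We have $\dd(\lambda,\lambda+(1))=\prod_Jh_J$, where $J$ runs over the blocks of $\lambda$.
\end{thm}

\begin{proof}
This is trivial if there are no blocks, and is Corollary \ref{cor:hook}(2) if there is
one. Otherwise, let $i$ be the last row of the first block, so that
$\lambda_i-\lambda_{i+1}\ge1$. The partition $\lambda^{\le i}$ has just this block, and
$\lambda^{(i)}$ has the others, moved up by $i-1$ rows. In both cases the numbers $h_J$
are unchanged. Now use the equality in Theorem \ref{thm:reduction} and induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
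Parts (4)--(6) are in Theorem \ref{thm:reduction}.

In part (1), if $s=0$ then $\up{\t^\lambda}{\nu}=\t^\nu$ and both sides are $1$. If $s>0$,
use (4) to remove the rows above $A$, which changes no difference of residues. Then
$\nu=\lambda+(1)$, and Theorem \ref{thm:one} applies.

In parts (2) and (3), we may assume by (4) that $\nu=\lambda+(m)$ with
$m=\nu_1-\lambda_1$. If $m=0$, both sides are $1$ (in (3), the partition $(k,\ell^s)$ is
then $(k)$). Let $m\ge1$. Part (2) is Corollary \ref{cor:hook}(3). In part (3), we have
$k=\lambda_1-\lambda_2+\max(r-1,\ell)\ge\ell$ and $s=\min(r-1,\ell)$, so that
$k-\ell+s+1=\lambda_1-\lambda_2+r$. The three parameters in Corollary \ref{cor:hook}(1) are
therefore $\lambda_1-\lambda_2+r$, $\ell$ and $s$, both for $\lambda$ with $m$ added nodes
and for $(k,\ell^s)$ with $\ell$ added nodes. So the two denominators are equal.
\end{proof}

Although it was not needed above, the induction for Theorem \ref{thm:one} also yields the
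vector itself. Call $Q=\{i_1<\dotsb<i_c\}\subseteq[2,r]$ \emph{admissible} if it meets each
block in a final segment, possibly empty, and put $i_0=1$ and $i_{c+1}=r+1$. Let $F_Q$ be
the sum of the $e_\s$ over the row standard $(\lambda+(1))$-tableaux $\s$ in which row $i_j$
has one entry of colour $i_{j+1}$ for each $j\in[0,c]$, and every other entry has the
number of its row as its colour.

\begin{cor}[{\cite[Theorem 3.5]{FLT2}}; see also \cite{RH}]
The tableaux occurring in $F_Q$, for admissible $Q$, are standard, and
\[
f_{\upa{\lambda}{1}}=\sum_{Q\text{ admissible}}
\Biggl(\ \prod_{J:\,J\cap Q\ne\varnothing}\frac{(-1)^{|J\cap Q|-1}}{h_J}\Biggr)F_Q .
\]
\end{cor}

\begin{proof}
The case of no blocks is trivial. For one block this is Theorem \ref{thm:formula}, since
$E_0=F_\varnothing$ and $E_{\epsilon_j}=F_{[j,r]}$. Otherwise, choose $i$ as in the proof of
Theorem \ref{thm:one}. The admissible sets for $\lambda$ are the sets $Q=Q'\cup(Q''+i-1)$,
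with $Q'$ admissible for $\lambda^{\le i}$ and $Q''$ admissible for $\lambda^{(i)}$. By its
description after \eqref{E:glue}, the map $(\rr,\s)\mapsto\rr*\s$ takes the pairs of
tableaux occurring in $F_{Q'}$ and $F_{Q''}$ bijectively to the tableaux occurring in
$F_Q$, which are therefore standard. The coefficients multiply by \eqref{E:glue}, and
induction completes the proof.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:one} applies to $\lambda+(m)$ whenever the distinct values
among $\lambda_2,\dotsc,\lambda_r$ differ by at least $m$. In that case
\[
\dd(\lambda,\lambda+(m))=\prod_J\dd(\lambda^J,\lambda^J+(m)),\qquad
\lambda^J=\bigl(\lambda_1+\min J-2,\ (\lambda_{\min J})^{|J|}\bigr),
\]
and each factor is given by Corollary \ref{cor:hook}.
\end{rem}

\end{document}
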